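\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\bk{{\bf k}}
\def\bq{{\bf q}}
\def\bp{{\bf p}}
\def\bv{{\bf v}}
\def\bP{{\bf P}}
\def\cN{{\cal N}}
\def\cT{{\cal T}}
\def\lam{\lambda}
\def\Tr{{\rm Tr}}
\def\sect#1{\par\vskip 0.8cm\noindent{\large\bf #1}\par\medskip}
\def\head#1{\par\medskip\noindent{\em #1}\/: }
\begin{document}
\title{Loop cancellation at exceptional momenta and sharp
       integrability of density correlations in Fermi systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symmetrized fermion loop with $N$ vertices is known to stay finite
when all external energies and momenta are scaled to zero, provided that
the configuration is not exceptional. We remove this restriction. For any
smooth dispersion relation with a regular Fermi surface in $d$ dimensions,
we write the symmetrized loop exactly as a particle-hole bubble with
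flowing vertices, and bound it by a sum over trees, uniformly in the
configuration. It follows that the cancellation of divergences survives
absolute integration over all external variables. For a curved Fermi
surface and $N \geq d+1$, the scaled loop is bounded and convergent in
$L^p$ for $p < (2N-d-1)/(2N-d-3)$. In two dimensions it is bounded by the
$(5-2N)$-th power of the distance from collinearity, however small the
frequencies are. Both exponents are optimal for the Fermi gas.
\par\medskip\noindent
PACS: 71.10.-w, 71.10.Ca, 71.10.Pm
\end{abstract}

\sect{1. Introduction}

When the fermions of a metal are integrated out, the interactions between
its collective modes are given by closed fermion loops. A loop with $N>2$
vertices grows as $\lam^{2-N}$ if its external energies and momenta are
multiplied by a small factor $\lam$. The sum over all orderings of the
vertices is much smaller. This {\em loop cancellation}\/ is exact in the
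Luttinger model \cite{DL}, and in higher dimensions it underlies
bosonization and the use of asymptotic Ward identities \cite{KHS,MCD}.

Neumayr and Metzner \cite{NM} determined the extent of the cancellation.
Starting from formulae of Feldman et al.\ \cite{FKST}, they showed that
the symmetrized density loop of the two-dimensional Fermi gas has a finite
limit for $\lam \to 0$ at generic values of the external variables. They
later treated one dimension \cite{NM1}. Kopper and Magnen \cite{KM} proved
the result for a quadratic dispersion in every dimension by Ward
identities. They also made the hypothesis precise: all partial sums of the
external frequencies must have modulus at least $\eta>0$. Their bound
grows as $\eta^{-(2N-2)}$. For general dispersion relations, the same
scaling at fixed generic variables emerges from kinetic theory and from
nonlinear bosonization \cite{DDMS}.

The external variables of a loop are, however, integration variables, both
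in an effective action and in a Feynman diagram. The integration domain
contains the exceptional configurations, and a high inverse power of
$\eta$ cannot be integrated. The difficulty is not an artifact of the
proofs. Thier and Metzner \cite{TM} found that symmetrized loops diverge
when the momenta become collinear at small frequencies, and the power
counting in that regime was developed further in Ref.\ \cite{HM}. To our
knowledge it has remained open whether loop cancellation survives an
integration over all configurations.

In this article we show that it does, even if the absolute value is taken
before integrating. We allow any dimension, any smooth dispersion relation
with a regular Fermi surface, and smooth form factors at the vertices. The
scaled symmetrized loop is always bounded and convergent in $L^p$ for
$1 \leq p<(N-1)/(N-2)$. For a curved Fermi surface and $N \geq d+1$ the
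range extends to
\begin{equation}\label{pc}
 p \; < \; p_c = \frac{2N-d-1}{2N-d-3} \; ,
\end{equation}
and for the Fermi gas it ends exactly there. In two dimensions we also
obtain a sharp pointwise bound that needs no lower bound on the
frequencies. Our main tool is Wegner's flow equation \cite{Weg} (see also
\cite{GW}), which was adapted to periodically driven systems in Ref.\
\cite{VMM}. We use it at imaginary frequencies. The resulting small
denominators are organized by trees, a device familiar from classical
perturbation theory \cite{Gal}.

Sec.\ 2 contains the definitions. The bubble representation is derived in
Sec.\ 3, and the tree bound in Sec.\ 4. In Sec.\ 5 we deduce the $L^p$
bounds and the pointwise bound in two dimensions. Their optimality is
proved in Sec.\ 6, and we conclude in Sec.\ 7. Two limits are evaluated in
the appendices.

\sect{2. Definitions and elementary formulae}

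We consider one band of spinless fermions at zero temperature, with
propagator $G_0(k) = [ik_0 - \xi(\bk)]^{-1}$. The function
$\xi(\bk) = \epsilon_{\bk}-\mu$ is real and smooth on $\mathbb{R}^d$ or on
a Brillouin zone, with $d \geq 1$. We assume that $\{\xi \leq 0\}$ is
compact and that the velocity $\bv = \nabla\xi$ does not vanish on the
Fermi surface $\Sigma = \{\xi = 0\}$. We call $\Sigma$ {\em curved}\/ if
$d \geq 2$ and its Gaussian curvature vanishes nowhere. The occupation
number is $n(\bk) = \Theta(-\xi(\bk))$.

For $N \geq 3$ and smooth form factors $g_1,\dots,g_N$, the loop is
\begin{equation}\label{loop}
 \Pi_N(q_1,\dots,q_N) = \int\!\frac{d^dk}{(2\pi)^d}\int\!\frac{dk_0}{2\pi}
 \prod_{j=1}^N G_0(k-p_j)\, g_j(\bk-\bp_j-\tfrac12\bq_j) \; ,
\end{equation}
where $q_j = (q_{j0},\bq_j) = p_{j+1}-p_j$ and $p_{N+1}=p_1$. The
$k_0$-integral is performed first. Density vertices correspond to $g_j=1$.
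The symmetrized loop $\Pi_N^S$ is the average of (\ref{loop}) over the
$N!$ permutations of the pairs $(q_j,g_j)$. We study
\begin{equation}
 \Phi_\lam(q) = (N-1)! \; \Pi_N^S(\lam q_1,\dots,\lam q_N)
\end{equation}
on the set
\begin{equation}
 K = \{ q=(q_1,\dots,q_N) \; : \; q_1+\dots+q_N=0, \; |q_j| \leq 1 \} \; ,
\end{equation}
equipped with the Lebesgue measure in $q_1,\dots,q_{N-1}$.

Let $\cN = \{1,\dots,N\}$ and $q_A = \sum_{j\in A} q_j = (q_{A0},\bq_A)$.
A subset $A \subset \cN$ is called {\em proper}\/ if it is neither empty
nor equal to $\cN$, and its complement is denoted by $A^c$. We leave out
the null set on which $q_{A0}=0$ for some proper $A$. In contrast to Ref.\
\cite{KM}, no lower bound on $|q_{A0}|$ is imposed. Throughout,
$0<\lam\leq\lam_0$ with a sufficiently small $\lam_0\leq 1$. Positive
constants $C,c$ may depend on $N$, $d$, $\xi$, the $g_j$, the exponent $p$
and the order of a derivative. They never depend on $\lam$, $q$, $\bk$ or
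the flow parameter $s$ introduced below.

The scaled particle-hole denominators are
\begin{equation}\label{w}
 w_A(\bk) = iq_{A0} - \frac{\xi(\bk+\lam\bq_A)-\xi(\bk)}{\lam}
 = iq_{A0} - \int_0^1\! dt \; \bq_A\cdot\bv(\bk+t\lam\bq_A) \; .
\end{equation}
They satisfy $w_\emptyset = w_{\cN} = 0$ and, for disjoint $A$ and $B$,
\begin{equation}\label{add}
 w_{A\cup B}(\bk) = w_A(\bk+\lam\bq_B) + w_B(\bk) \; .
\end{equation}
The $k_0$-integral in (\ref{loop}) is a sum of residues, one for each
occupied line \cite{FKST,NM}. We shift the momentum of that line to $\bk$
and list the vertices backwards from it. In the sum over permutations each
linear order of the vertices then occurs $N$ times, so that
\begin{equation}\label{PhiE}
 \Phi_\lam = \int\!\frac{d^dk}{(2\pi)^d} \; n(\bk) E(\bk) \; , \qquad
 E(\bk) = \sum_{\pi}
 \frac{\prod_{l=1}^N g_{\pi l}(\bk+\lam\bq_{A_{l-1}}+\frac{\lam}{2}\bq_{\pi l})}
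      {\prod_{l=1}^{N-1} \lam\, w_{A_l}(\bk)} \; .
\end{equation}
Here $\pi$ runs over the permutations of $\cN$, and
$A_l=\{\pi1,\dots,\pi l\}$. Only a bounded neighbourhood of the Fermi sea
enters this formula. We may therefore modify $\xi$ and $g_j$ far away,
keeping $\xi\geq c$ there, and assume that these functions are bounded
together with all their derivatives. The $w_A$ and all their
$\bk$-derivatives are then bounded uniformly in $\lam$ and $q\in K$.

For fixed $q$, the limit $\Phi_0(q) = \lim_{\lam\to0}\Phi_\lam(q)$ exists
and is the nonlinear response of collisionless kinetic theory (cf.\
\cite{DDMS}). We include a short derivation in Appendix A.

\sect{3. The symmetrized loop as a bubble with flowing vertices}

It is convenient to treat all subsets of vertices at once. Consider
families $F=(F_S)_{S\subset\cN}$ of bounded functions of $\bk$, with the
associative product
\begin{equation}\label{prod}
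 (FH)_S(\bk) = \sum_{A\sqcup B=S} F_A(\bk+\lam\bq_B)\,H_B(\bk) \; ,
\end{equation}
where $\sqcup$ denotes a disjoint union. One may think of $F_S(\bk)$ as
the matrix element of a one-particle operator between $\bk$ and
$\bk+\lam\bq_S$. Every family with $F_\emptyset=1$ is invertible, since
$F-1$ is nilpotent. By (\ref{add}), the map $(LF)_S = w_SF_S$ obeys the
product rule $L(FH) = (LF)H+F(LH)$.

For a family $V$ with $V_\emptyset=0$, consider the equation
\begin{equation}\label{RS}
 \lam LU = VU - UE \; , \qquad U_\emptyset=1 \; ,
\end{equation}
where the unknown $E$ has only an $\cN$-component. The proper components
of (\ref{RS}) determine $U_S = (VU)_S/(\lam w_S)$ recursively. The
$\cN$-component gives $E=(VU)_{\cN}$. Thus $E = E[V]$ is uniquely defined.
It equals $V_{\cN}$ plus a sum of terms, each of which contains at least
two proper components of $V$. For the {\em bare vertex}
\begin{equation}\label{bare}
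 V_{\{j\}}(\bk) = g_j(\bk+\tfrac{\lam}{2}\bq_j) \; , \qquad
 V_S=0 \quad\mbox{for}\quad |S|\neq1 \; ,
\end{equation}
the recursion yields the function $E$ in (\ref{PhiE}).

\head{Lemma 1} {\em Let $Z_\emptyset=1$ and
$V^Z = Z^{-1}VZ-\lam Z^{-1}LZ$. Then $E[V^Z]=E[V]$.}

\head{Proof} Since $L(Z^{-1}) = -Z^{-1}(LZ)Z^{-1}$, Eq.\ (\ref{RS}) gives
$\lam L(Z^{-1}U) = V^Z(Z^{-1}U) - (Z^{-1}U)E$. \hfill$\Box$

\medskip
We use this freedom to remove the proper components of $V$ gradually,
beginning with those whose denominators are large. Let $V(0)$ be the bare
vertex, and let $V(s)$ solve
\begin{equation}\label{flow}
 \partial_sV = -LX+\lam^{-1}[V,X] \; , \qquad X_S = \bar w_S V_S \; ,
\end{equation}
where the bar denotes complex conjugation. In components,
\begin{equation}\label{flowS}
 \partial_sV_S = -|w_S|^2V_S + \sum_{A\sqcup B=S}\Gamma_{A,B} \; ,
\end{equation}
with $A$ and $B$ non-empty, and
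\begin{align}
 \Gamma_{A,B}(\bk) &= \lam^{-1}\big[V_A(\bk+\lam\bq_B)X_B(\bk)
   - X_B(\bk+\lam\bq_A)V_A(\bk)\big] \label{Gam1}\\
 &= (\nabla_BV_A)X_B - V_A\nabla_AX_B \; . \label{Gam2}
\end{align}
Here $\nabla_Af(\bk) = \lam^{-1}[f(\bk+\lam\bq_A)-f(\bk)]$. The system is
triangular in $|S|$, so it has a unique smooth solution for all $s\geq0$.
The explicit factor $\lam^{-1}$ has been absorbed in a difference quotient
in (\ref{Gam2}). This is how loop cancellation appears in the flow.

\head{Lemma 2} {\em The symmetrized loop is given exactly by}
\begin{equation}\label{bubble}
\begin{split}
 \Phi_\lam = \sum_{A \; \rm proper}\int\!\frac{d^dk}{(2\pi)^d}\,
 &\frac{n(\bk)-n(\bk+\lam\bq_A)}{\lam}\;\bar w_A(\bk) \\
 &\times\int_0^\infty\! ds\; V_A(s,\bk)\,V_{A^c}(s,\bk+\lam\bq_A) \; .
\end{split}
\end{equation}

\head{Proof} Define $Z(s)$ by $\partial_sZ=\lam^{-1}ZX$ and $Z(0)=1$.
Differentiation shows that $V(0)^{Z(s)}$ solves the first equation in
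(\ref{flow}) with the given $X(s)$. Hence it equals $V(s)$, and by Lemma 1
the function $E[V(s)]$ does not depend on $s$.

For proper $S$ we have $|w_S|\geq|q_{S0}|>0$. By induction in
(\ref{flowS}), these components decay exponentially for $s\to\infty$,
uniformly in $\bk$ at fixed $q$ and $\lam$. Consequently
\begin{equation}
 E = V_{\cN}(\infty) = \int_0^\infty\! ds\sum_{A \; \rm proper}\Gamma_{A^c,A}\; .
\end{equation}
We insert this in (\ref{PhiE}), use (\ref{Gam1}), and substitute
$\bk\mapsto\bk+\lam\bq_A$ in the second term. Since $\bq_A+\bq_{A^c}=0$,
the result is (\ref{bubble}). \hfill$\Box$

\medskip
The two occupation numbers in (\ref{bubble}) confine $\bk$ to a thin shell
around $\Sigma$. The factor $\bar w_A$ is small precisely where the
$s$-integral is long. We will see that no further cancellation is needed.

\sect{4. A bound in terms of trees}

Let $\cT(S)$ be the set of rooted trees with vertex set $S$. A
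{\em branch}\/ of $T\in\cT(S)$ is a set $e\subset S$ that consists of a
non-root vertex and all its descendants. There are $|S|-1$ branches, and
we write $e\in T$ for them. Given $T\in\cT(A)$ and $T'\in\cT(B)$ with
disjoint $A$ and $B$, we can {\em graft}\/ the root of $T'$ onto the root
of $T$. This produces a tree on $A\cup B$ whose branches are those of $T$,
those of $T'$, and $B$.

The smallest denominator with transfer $q_e$ that can occur on a loop
starting at $\bk$ has modulus
\begin{equation}
 m_e(\bk) = \min_{J\subset\cN\setminus e}|w_e(\bk+\lam\bq_J)| \; .
\end{equation}
It differs from $|iq_{e0}-\bq_e\cdot\bv(\bk)|$ by $O(\lam)$. We further
define
\begin{equation}
 \beta(x)=\frac{1}{x(x+\lam)} \; , \qquad \delta(s)=(1+s)^{-1/2} \; ,
\end{equation}
and
\begin{equation}
 M_S(s,\bk)=\sum_{T\in\cT(S)}\;\prod_{e\in T}
 \beta\big(m_e(\bk)+\delta(s)\big) \; .
\end{equation}
Note that $M_S$ increases with $s$, and that $M_S=1$ for $|S|=1$.

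\head{Lemma 3} {\em Let $S$ be proper, $J\subset\cN\setminus S$ and
$\bk'=\bk+\lam\bq_J$. For all $s\geq0$,}
\begin{equation}\label{Vbound}
 |V_S(s,\bk')|\leq C\,e^{-cs|w_S(\bk')|^2}\,M_S(s,\bk) \; .
\end{equation}

\head{Proof} We use the form (\ref{Gam2}) of the commutator up to
$s_*=\lam^{-2}$, and the form (\ref{Gam1}) afterwards. The constant $c$
may be decreased from line to line.

\head{Step 1} Let $s\leq s_*$, so that $\delta\geq\lam/\sqrt2$. We show by
induction on $|S|$, for all multi-indices $\alpha$, that
\begin{equation}\label{ind}
 |\partial_{\bk}^\alpha V_S|\leq C\,\delta^{-|\alpha|}\,
 e^{-cs|w_S|^2}\,\hat M_S \; , \qquad
 \hat M_S=\sum_{T\in\cT(S)}\prod_{e\in T}(|w_e|+\delta)^{-2} \; ,
\end{equation}
where all functions are taken at the same arbitrary point $\bk$.

First derivatives of $|w_S|^2$ are $O(|w_S|)$, and higher derivatives are
bounded. The chain rule therefore gives, for $t\geq0$,
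\begin{equation}\label{gauss}
 |\partial_{\bk}^\alpha e^{-t|w_S|^2}|\leq
 C(1+t)^{|\alpha|/2}\,e^{-t|w_S|^2/2} \; .
\end{equation}
This proves (\ref{ind}) for $|S|=1$, where $V_S(s)=e^{-s|w_S|^2}V_S(0)$.

Now let $S=A\sqcup B$, and assume (\ref{ind}) for $A$ and $B$. Since $w_B$
is bounded, $|w_B|e^{-cs|w_B|^2}\leq C\delta\,e^{-cs|w_B|^2/2}$. Hence
$X_B$ obeys the bound (\ref{ind}) with an {\em additional factor}\/
$\delta$. Each difference quotient in (\ref{Gam2}) is the average of a
derivative over a segment of length $O(\lam)$, and costs a factor
$\delta^{-1}$. Along the segment every $w_e$ changes by
$O(\lam)=O(\delta)$. This changes $\hat M_A$ and $\hat M_B$ by bounded
factors. In the Gaussians it only affects the constants, because
$s\lam^2\leq1$. The factors $\delta$ and $\delta^{-1}$ cancel. Using also
$|w_S|\leq|w_A|+|w_B|+C\lam$, which follows from (\ref{add}), we obtain
\begin{equation}\label{Gbound}
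 |\partial_{\bk}^\alpha\Gamma_{A,B}|\leq C\,\delta^{-|\alpha|}\,
 e^{-cs(|w_S|^2+|w_B|^2)}\,\hat M_A\hat M_B \; .
\end{equation}
We insert (\ref{gauss}) and (\ref{Gbound}) into
\begin{equation}
 V_S(s)=\sum_{A\sqcup B=S}\int_0^s\!ds'\;e^{-(s-s')|w_S|^2}\,
 \Gamma_{A,B}(s') \; .
\end{equation}
The factors $\delta^{-1}$, $\hat M_A$ and $\hat M_B$ increase with $s'$
and can be evaluated at $s$. The Gaussians containing $w_S$ combine to
$e^{-cs|w_S|^2}$. The remaining integral is
\begin{equation}
 \int_0^s\!ds'\,e^{-cs'|w_B|^2}\leq C\,(|w_B|+\delta(s))^{-2} \; .
\end{equation}
By grafting, $(|w_B|+\delta)^{-2}\hat M_A\hat M_B\leq\hat M_S$. This
completes the induction.

Since $|w_e(\bk')|=m_e(\bk)+O(\lam)$ and $\delta\geq\lam/\sqrt2$, the case
$\alpha=0$ of (\ref{ind}) implies (\ref{Vbound}) for $s\leq s_*$.

\head{Step 2} Let $s>s_*$, so that $\delta(s)\leq\lam$. We prove
(\ref{Vbound}) by induction on $|S|$, for all $J$ simultaneously, from
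\begin{equation}\label{Duh2}
 V_S(s)=e^{-(s-s_*)|w_S|^2}V_S(s_*)+\sum_{A\sqcup B=S}
 \int_{s_*}^s\!ds'\;e^{-(s-s')|w_S|^2}\,\Gamma_{A,B}(s') \; .
\end{equation}
The first term is controlled by Step 1.

In each of the two terms of $\Gamma_{A,B}(\bk')$ in (\ref{Gam1}), the
arguments of $V_A$ and $X_B$ are of the form allowed in the induction
hypothesis. By (\ref{add}), the values of $w_A$ and $w_B$ at these
arguments add up to $w_S(\bk')$ exactly. The value of $|w_B|$ is at least
$m_B=m_B(\bk)$. Absorbing $\bar w_B$ in its Gaussian gives
\begin{equation}
 |\Gamma_{A,B}(s',\bk')|\leq\frac{C}{\lam\sqrt{s'}}\;
 e^{-cs'(|w_S(\bk')|^2+m_B^2)}\,M_A(s,\bk)\,M_B(s,\bk) \; .
\end{equation}
Moreover,
\begin{equation}
 \int_{s_*}^s\frac{ds'}{\lam\sqrt{s'}}\,e^{-cs'm_B^2}
 \leq\frac{C\,e^{-cm_B^2/2\lam^2}}{\lam\,(m_B+\delta(s))}
 \leq C\,\beta\big(m_B+\delta(s)\big) \; .
\end{equation}
Inserting this in (\ref{Duh2}) and grafting, we obtain (\ref{Vbound}).
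\hfill$\Box$

\medskip
We can now state the estimate on which everything else rests.

\head{Theorem 1} {\em For all $q\in K$ and $\lam\leq\lam_0$,}
\begin{equation}\label{tree}
\begin{split}
 |\Phi_\lam(q)|\leq C\sum_{A \; \rm proper}\;
 \sum_{\substack{T\in\cT(A)\\ T'\in\cT(A^c)}}\int\! d^dk\;
 &\frac{|n(\bk)-n(\bk+\lam\bq_A)|}{\lam\,|w_A(\bk)|} \\
 &\times\prod_{e\in T\cup T'}\beta\big(m_e(\bk)+|w_A(\bk)|\big) \; .
\end{split}
\end{equation}
{\em The product has $N-2$ factors. The $N-1$ vectors $q_A$ and $q_e$,
$e\in T\cup T'$, are linear coordinates on $K$ with unit Jacobian.}

\head{Proof} We apply Lemma 3 to the two vertices in (\ref{bubble}), with
$J=\emptyset$ and $J=A$ respectively. Put $y=|w_A(\bk)|$. Since $y\leq C$,
\begin{equation}
 \beta(m_e+\delta)\leq\max(1,y^2/\delta^2)\,\beta(m_e+y)
 \leq C(1+sy^2)\,\beta(m_e+y) \; .
\end{equation}
The $s$-integral is thus reduced to
$\int_0^\infty ds\,(1+sy^2)^{N-2}e^{-csy^2}=Cy^{-2}$. One factor $y$ is
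cancelled by $\bar w_A$, and (\ref{tree}) follows.

Each $q_j$ is recovered by subtracting the branches of the children of $j$
from the branch of $j$. For the two roots one uses $q_A$ and $-q_A$ in
place of the latter. The change of variables and its inverse thus have
integer coefficients, so the Jacobian has modulus one. \hfill$\Box$

\medskip
The first factor in (\ref{tree}) acts like a measure on the Fermi surface.
It is supported within a distance $O(\lam)$ of $\Sigma$, where we write
$\bk=\hat\bk+r\bv(\hat\bk)/|\bv(\hat\bk)|$ with $\hat\bk\in\Sigma$. Along
such a normal, $\xi(\bk)$ and $\xi(\bk+\lam\bq_A)$ increase with slope at
least $c$, and vanish at $r=0$ and at some $r=r_1$, respectively. The
numerator is non-zero only between these points, where
$\lam|w_A|\geq|\xi(\bk)|+|\xi(\bk+\lam\bq_A)|\geq c|r_1|$. Hence
\begin{equation}\label{normal}
 \int\!dr\;\frac{|n(\bk)-n(\bk+\lam\bq_A)|}{\lam\,|w_A(\bk)|}\leq C
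 \qquad\mbox{for every}\quad\hat\bk\in\Sigma \; .
\end{equation}
Together with $\beta(x)\leq x^{-2}$, this already extends the small-$q$
results of Refs.\ \cite{NM,KM} and improves their dependence on $\eta$.

\head{Corollary 1} {\em If $|q_{A0}|\geq\eta$ for all proper $A$, then
$|\Phi_\lam(q)|\leq C\eta^{4-2N}$.}

\sect{5. The $N$-loop at exceptional momenta}

The bound in Corollary 1 is still far from integrable, while the tree
bound is integrable. The reason is that the $N-1$ denominators in
(\ref{tree}) are essentially independent complex variables. For small
$\lam$, each branch contributes the inverse square of one of them, which
is only logarithmically divergent in the complex plane. All these
divergences are cut off by $|w_A|$, and the integral over $w_A$ converges
at the origin.

To make this quantitative we need two volume estimates. For a fixed term
in (\ref{tree}), let $e_0=A$ and let $e_1,\dots,e_{N-2}$ be the branches.
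For $\bk$ near $\Sigma$, let $\bq_{e_l}^\perp$ be the projection of
$\bq_{e_l}$ perpendicular to $\bv(\bk)$. We write
$|\bP_1\wedge\dots\wedge\bP_r|$ for the volume of the parallelepiped
spanned by $r$ vectors.

\head{Lemma 4} {\em
(i) Fix $\bk$ within $O(\lam)$ of $\Sigma$. Let $\chi$ be the indicator
function of the conditions $m_{e_l}(\bk)\leq x_l$ for $l=0,\dots,N-2$. For
any function $h\geq0$ of the variables $\bq_{e_l}^\perp$,
\begin{equation}\label{vol1}
 \int_Kdq\;\chi\,h\;\leq\;C\prod_{l=0}^{N-2}x_l^2
 \int_{|\bq_{e_l}^\perp|\leq N}h\;\prod_ld\bq_{e_l}^\perp \; .
\end{equation}
(ii) Let $\Sigma$ be curved, with surface measure $\sigma$, and let
$1\leq r\leq d-1$. Then}
\begin{equation}\label{vol2}
 \sigma\big\{\hat\bk\in\Sigma:\;|\bP_l\cdot\bv(\hat\bk)|\leq y_l,\;
 l=1,\dots,r\big\}\leq\frac{C\,y_1\cdots y_r}{|\bP_1\wedge\dots\wedge\bP_r|}\; .
\end{equation}

\head{Proof} (i) It suffices to consider each of the finitely many choices
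of sets $J_l$ in the minima defining $m_{e_l}$. We use the $q_{e_l}$ as
coordinates. The imaginary part of $w_{e_l}$ is the frequency $q_{e_l0}$,
so the frequency integrals give $C\prod_lx_l$.

At fixed perpendicular components, consider the map from the $N-1$
parallel components to the numbers ${\rm Re}\,w_{e_l}(\bk+\lam\bq_{J_l})$.
By (\ref{w}), its Jacobian matrix on the cube $[-N,N]^{N-1}$ is
$-|\bv(\bk)|{\bf 1}+O(\lam)$. For small $\lam_0$ the map is therefore
injective, with a determinant bounded away from zero. This gives a second
factor $C\prod_lx_l$.

(ii) The Gauss map is a local diffeomorphism from the compact surface
$\Sigma$ to the unit sphere, and $|\bv|\geq c$. It is thus enough to prove
the estimate for the sphere. The cone over the corresponding subset of the
sphere lies in $\{{\bf x}:|{\bf x}|\leq1,\;|\bP_l\cdot{\bf x}|\leq y_l\}$.
The volume of this set is bounded by the right hand side of (\ref{vol2}).
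\hfill$\Box$

\head{Theorem 2} {\em One has
\begin{equation}\label{Lp}
 \sup_{0<\lam\leq\lam_0}\int_Kdq\;|\Phi_\lam(q)|^p<\infty \; , \qquad
 \lim_{\lam\to0}\int_Kdq\;|\Phi_\lam(q)-\Phi_0(q)|^p=0
\end{equation}
in each of the following cases:\\
(a) $d\geq1$, $N\geq3$ and $1\leq p<(N-1)/(N-2)$;\\
(b) $\Sigma$ is curved, $N\geq d+1$ and $1\leq p<p_c$, with $p_c$ from
(\ref{pc}).}

\head{Proof} Since $K$ has finite measure, we may assume $p>1$.

\head{Step 1} We decompose a term of (\ref{tree}) into regions
\begin{equation}
 \tfrac12x_0<|w_A|\leq x_0 \; , \qquad
 \tfrac12x_l<m_{e_l}+|w_A|\leq x_l \quad (l\geq1) \; ,
\end{equation}
where the $x_l$ are integer powers of $2$ with $x_0\leq x_l\leq C$. If
$n(\bk)\neq n(\bk+\lam\bq_A)$, then $|\xi(\bk)|\leq\lam|w_A(\bk)|$. The
contribution of one region is therefore at most
$CF(q)\prod_{l\geq1}\beta(x_l)$, where
\begin{equation}\label{F}
 F(q)=\frac{1}{\lam x_0}\int_{|\xi(\bk)|\leq\lam x_0}\!d^dk\;\chi(\bk,q)
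\end{equation}
with $\chi$ as in Lemma 4. The shell in (\ref{F}) has thickness
$O(\lam x_0)$, so $F\leq C$. On the support of $\chi$ we have
$|\bq_{e_l}\cdot\bv(\hat\bk)|\leq C(x_l+\lam)$. For curved $\Sigma$, Eq.\
(\ref{vol2}) thus gives
\begin{equation}\label{Fsup}
 F(q)\leq\frac{C\prod_{l<r}(x_l+\lam)}
 {|\bq_{e_0}\wedge\dots\wedge\bq_{e_{r-1}}|} \; .
\end{equation}
We take $r=d-1$ in case (b). In case (a) we take $r=0$ and read
(\ref{Fsup}) as $F\leq C$.

\head{Step 2} Suppose that $p<2$. This covers case (a), and also case (b)
except for $d=2$, $N=3$. In $F^p=F^{p-1}F$ we use (\ref{Fsup}) for the
first factor and (\ref{F}) for the second, and integrate over $q$ at fixed
$\bk$.

Projection does not increase volumes. For $r=d-1$, the denominator in
(\ref{Fsup}) is therefore at least the modulus of the determinant of the
square matrix $(\bq_{e_0}^\perp,\dots,\bq_{e_{d-2}}^\perp)$. This modulus
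is the product of the distances of each column from the span of the
preceding ones. Its power $-(p-1)$ is thus locally integrable for $p<2$.
From (\ref{vol1}) we obtain
\begin{equation}\label{Fp}
 \int_Kdq\;F^p\leq C\prod_{l<r}(x_l+\lam)^{p-1}\prod_{l=0}^{N-2}x_l^2 \; .
\end{equation}

\head{Step 3} Set $r_l=1$ for $l<r$ and $r_l=0$ otherwise. By (\ref{Fp}),
each scale $x_l$ with $l\geq1$ contributes a factor
\begin{equation}
 \big[x_l^{2-p}\,(x_l+\lam)^{-p+r_l(p-1)}\big]^{1/p}
\end{equation}
to the $L^p$ norm of $F\prod_{l\geq1}\beta(x_l)$. As a function of the
dyadic variable $x_l$, this factor grows geometrically below $\lam$ and
decays geometrically above $\lam$. Its sum over $x_l\geq x_0$ is at most
$C(x_0+\lam)^{-(2-r_l)(p-1)/p}$. Including the factor that belongs to
$x_0$, the triangle inequality yields
\begin{equation}
\begin{split}
 \|\Phi_\lam\|_p&\leq C\sum_{x_0}
 \big[x_0^2\,(x_0+\lam)^{-(p-1)(2N-4-r)}\big]^{1/p} \\
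 &\leq C\sum_{x_0}x_0^{[2-(p-1)(2N-4-r)]/p} \; .
\end{split}
\end{equation}
The last sum is independent of $\lam$ and converges for
$p<1+2/(2N-4-r)$. For $r=0$ and $r=d-1$ these are the ranges in (a) and
(b).

\head{Step 4} Let $d=2$ and $N=3$, where $p_c=3$. We can apply
(\ref{vol2}) to either of the two momenta. Since $x_0\leq x_1$,
\begin{equation}
 F\leq\frac{C(x_1+\lam)}{|\bq_{e_0}|+|\bq_{e_1}|} \; .
\end{equation}
The function $(|\bq_{e_0}^\perp|+|\bq_{e_1}^\perp|)^{1-p}$ of two real
variables is locally integrable for $p<3$. Proceeding as in Step 2,
\begin{equation}
 \int_Kdq\;[\beta(x_1)F]^p\leq C\,x_0^2\,x_1^{2-p}(x_1+\lam)^{-1}
 \leq C\,x_0^2\,x_1^{1-p} \; .
\end{equation}
Summing the $p$-th roots over $x_1\geq x_0$ leaves
$C\sum_{x_0}x_0^{(3-p)/p}<\infty$.

\head{Step 5} We have now proved the uniform bound in all cases. It also
holds for an exponent slightly larger than $p$, and
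$\Phi_\lam\to\Phi_0$ almost everywhere by Appendix A. Vitali's convergence
theorem gives the second statement in (\ref{Lp}). \hfill$\Box$

\medskip
In two dimensions $p_c=3,\frac53,\frac75,\dots$ for $N=3,4,5,\dots$. In
three dimensions $p_c=2,\frac32,\frac43,\dots$ for $N=4,5,6,\dots$.

In two dimensions the tree bound also locates the region where the loop
can be large. Define
\begin{equation}\label{theta}
 \vartheta(q)=\min_{A,B}\big(|\det(\bq_A,\bq_B)|+|q_{A0}|+|q_{B0}|\big)\; ,
 \qquad q_{\min}=\min_{A \; \rm proper}|\bq_A| \; ,
\end{equation}
where the first minimum runs over disjoint non-empty sets with
$A\cup B\neq\cN$. For $\vartheta$ to be small, two such momenta must be
nearly collinear {\em and}\/ both their frequencies must be small.

\head{Theorem 3} {\em Let $d=2$ and let $\Sigma$ be curved. There is a
constant $C_1$ such that, for all $q\in K$ with
$\vartheta(q)\geq C_1\lam$,}
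\begin{equation}\label{point}
 |\Phi_\lam(q)|\leq\frac{C}{q_{\min}}\;\vartheta(q)^{5-2N} \; .
\end{equation}

\head{Proof} A branch $e$ in (\ref{tree}) is strictly contained in $A^c$
or in $A$. Accordingly, we use the pair $(A,e)$ or the pair
$(e,A\setminus e)$ in (\ref{theta}). Both have a determinant of modulus
$|\det(\bq_A,\bq_e)|\leq C(|\bq_A\cdot\bv|+|\bq_e\cdot\bv|)$. It follows
that $\vartheta\leq C(m_e+|w_A|+\lam)$. In addition,
$|\bq_A\cdot\bv(\hat\bk)|\leq|w_A|+C\lam$. For sufficiently large $C_1$ we
therefore have
\begin{equation}
 m_e+|w_A|\geq c\,\big(\vartheta+|\bq_A\cdot\bv(\hat\bk)|\big) \; .
\end{equation}
Theorem 1 and Eq.\ (\ref{normal}) then yield
\begin{equation}
 |\Phi_\lam|\leq C\sum_A\int_\Sigma d\sigma\;
 \big(\vartheta+|\bq_A\cdot\bv|\big)^{4-2N} \; .
\end{equation}
By (\ref{vol2}), the set where $|\bq_A\cdot\bv|\leq y$ has measure at most
$Cy/|\bq_A|$. Since $2N-4>1$, the integral is at most
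$C\vartheta^{5-2N}/|\bq_A|$. \hfill$\Box$

\medskip
For fixed non-collinear momenta, the symmetrized loop is thus bounded
uniformly in the frequencies. In particular it stays finite if momenta
vanish as $\lam$ and frequencies as $\lam^z$, for any dynamical exponent
$z\geq1$. At the other end of its range, $\vartheta\sim\lam$, the bound
(\ref{point}) becomes $\lam^{5-2N}$. This is the power counting of the
collinear limit with $z=2$ in Refs.\ \cite{TM,HM}.

\sect{6. The Fermi gas and optimality of the exponents}

We now take $\xi=(\bk^2-1)/2$ and density vertices, with $d\geq2$ and
$N\geq d+1$. We abbreviate $\kappa=2N-d-3\geq1$, so that
$p_c=1+2/\kappa$.

\head{Theorem 4} {\em For the Fermi gas, $\Phi_0$ does not belong to
$L^{p_c}(K)$, and $\|\Phi_\lam\|_{p_c}\to\infty$ for $\lam\to0$. For $d=2$
there are configurations with $q_{\min}\geq c$ and arbitrarily small
$\vartheta$ at which $|\Phi_0|\geq c\,\vartheta^{5-2N}$.}

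\head{Proof} We examine configurations in which all frequencies are small
and all momenta are nearly tangent to the Fermi sphere at one point.

\head{Step 1} Let $q_{j0}>0$ for all $j<N$. As shown in Appendix A,
\begin{equation}\label{time}
 \Phi_0=\frac{(-i)^{2N-3}}{(2\pi)^d}\int_{t_j>0}\!dt\;
 e^{-\sum_jt_jq_{j0}}\,Q(t,\bq)\int_{|\bk|=1}\!\!d\sigma\;
 (\bq_*\cdot\bk)\,e^{-i\bk\cdot\sum_jt_j\bq_j} \; .
\end{equation}
Here and below $j$ runs from $1$ to $N-1$, the symbol $*$ stands for the
index of the largest $t_j$, and
\begin{equation}\label{Q}
 Q(t,\bq)=\prod_{j\neq*}\Big(\bq_j\cdot\sum_{l=1}^{N-1}
 \min(t_l,t_j)\,\bq_l\Big) \; .
\end{equation}
We substitute
\begin{equation}\label{scal}
 q_{j0}=\theta\omega_j \; , \qquad \bq_j=(\theta a_j,b_j) \; ,
\end{equation}
with $\omega_j>0$, $a_j\in\mathbb{R}$ and $b_j\in\mathbb{R}^{d-1}$. Let
$\psi(b)$ be smooth with compact support, and let $Y=\sum_jt_jb_j$. In
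Appendix B we show that, if $\theta\to0$, $a\to0$ and
$\omega\to\omega^\circ$ with all $\omega^\circ_j>0$, then
\begin{equation}\label{lim}
 \theta^\kappa\int\!db\;\psi(b)\,\Phi_0\;\longrightarrow\;
 {\rm const}\times\int_{t_j>0}\!dt\;e^{-\omega^\circ\cdot t}\,H(t) \; .
\end{equation}
The constant is non-zero, the integral converges absolutely, and
\begin{equation}\label{H}
 H(t)=\int\!db\;\psi(b)\,Q(t,b)\;b_*\cdot(\nabla\delta^{(d-1)})(Y) \; ,
\end{equation}
where $\delta^{(d-1)}$ is the Dirac distribution on $\mathbb{R}^{d-1}$.

\head{Step 2} We choose $\psi$ and $\omega^\circ$ such that the limit does
not vanish. Fix $t^\circ$ with $t^\circ_1>\dots>t^\circ_{N-1}>0$, and put
$Y^\circ(b)=\sum_jt_j^\circ b_j$. The subspace $Y^\circ=0$ has the free
coordinates $b_2,\dots,b_{N-1}$.

None of the factors of $Q(t^\circ,b)$ vanishes identically on this
subspace. Indeed, if only $b_1$ and $b_j$ are non-zero, the $j$-th factor
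equals $t_j^\circ(1-t_j^\circ/t_1^\circ)|b_j|^2$. No non-empty partial sum
of the $b_j$ vanishes identically there either, because the $t_j^\circ$
are positive and distinct. Since $d\leq N-1$, the vectors $b_2,\dots,b_d$
are generically independent. Hence the subspace contains a point $b^\circ$
at which $Q\neq0$, all non-empty partial sums are non-zero, and
$b_2,\dots,b_d$ are independent. By homogeneity we may take
$|b_j^\circ|<1/(2N)$.

Let $\psi=(b_1^\circ\cdot Y^\circ)\,\varphi$, where $\varphi\geq0$ is
smooth, positive at $b^\circ$, and supported in a small neighbourhood of
that point. Then
\begin{equation}
 H(t^\circ)=-\int\!db\;\varphi(b)\,Q(t^\circ,b)\,(b_1\cdot b_1^\circ)\,
 \delta^{(d-1)}(Y^\circ)\neq0 \; ,
\end{equation}
because the integrand has a fixed sign. The function $H$ is continuous
near $t^\circ$. By uniqueness of the Laplace transform, the right hand
side of (\ref{lim}) is non-zero for some $\omega^\circ$. Consequently,
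\begin{equation}\label{lower}
 \int_{{\rm supp}\,\varphi}\!db\;|\Phi_0|\geq c\,\theta^{-\kappa}
\end{equation}
for all small $\theta$ and all $(a,\omega)$ in a fixed small ball around
$(0,\omega^\circ)$.

Let $\Omega_\theta\subset K$ be the set of configurations (\ref{scal})
with $(a,\omega)$ in this ball and $b\in{\rm supp}\,\varphi$. For $d=2$ we
have $q_{\min}\geq c$ and $c\theta\leq\vartheta\leq C\theta$ on
$\Omega_\theta$, while $\kappa=2N-5$. Thus (\ref{lower}) proves the last
assertion of the theorem.

\head{Step 3} The substitution (\ref{scal}) has Jacobian $\theta^{2N-2}$.
From (\ref{lower}) and H\"older's inequality,
\begin{equation}\label{lowerp}
 \int_{\Omega_\theta}dq\;|\Phi_0|^{p_c}\geq c\,\theta^{2N-2-p_c\kappa}
 =c\,\theta^{d-1} \; .
\end{equation}
On the other hand, $\Phi_0$ is invariant under a simultaneous rotation $R$
of all momenta, so we may average the left hand side over $R$.

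If $Rq\in\Omega_\theta$, then $|q_{10}|\leq C\theta$ and
$|\bq_2\wedge\dots\wedge\bq_d|\geq c$. Moreover, the components of
$\bq_2,\dots,\bq_d$ along the rotated first axis are $O(\theta)$. By
(\ref{vol2}), the rotations with this property have Haar measure
$O(\theta^{d-1})$. Hence
\begin{equation}
 \int_{\Omega_\theta}dq\;|\Phi_0|^{p_c}\leq C\,\theta^{d-1}
 \int_{K\cap\{|q_{10}|\leq C\theta\}}\!dq\;|\Phi_0|^{p_c} \; .
\end{equation}
If $\Phi_0$ were in $L^{p_c}(K)$, the last integral would tend to zero
with $\theta$, in contradiction to (\ref{lowerp}). The divergence of
$\|\Phi_\lam\|_{p_c}$ now follows from Fatou's lemma. \hfill$\Box$

\sect{7. Conclusion}

We have shown that loop cancellation does not require non-exceptional
momenta. The symmetrized loop equals a sum of particle-hole bubbles whose
vertices obey a flow equation, and this representation leads to a single
bound for all small energies and momenta. The loop is not uniformly
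bounded, but its singularities are absolutely integrable, uniformly in the
scale parameter. For the Fermi gas with $d\geq2$ and $N\geq d+1$, the
scaled $N$-point density correlation function is bounded in $L^p$ if and
only if $p<(2N-d-1)/(2N-d-3)$. In two dimensions its maximal growth near
collinear configurations is $\vartheta^{5-2N}$.

The limit $\lam\to0$ may therefore be taken under the integral whenever a
symmetrized loop is integrated against a fixed bounded function on $K$,
as in the $N$-th order term of an effective action for slowly varying
fields. For a curved Fermi surface and $N\geq d+1$, H\"older's inequality
extends this to all functions in $L^{p'}(K)$ with $p'>N-(d+1)/2$.

The results concern a single band at zero temperature and a fixed order
$N$. They do not cover van Hove points. Nor do the $L^p$ bounds control
diagrams that restrict a loop to a null set, as happens when two of its
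legs are joined to each other. Finally, there is no conflict with the
marginal collinear interactions of Ref.\ \cite{TM}. These arise from
critical boson propagators, which concentrate the integration weight on
the collinear region as $\lam\to0$.

\vskip 1cm\noindent
{\bf Appendix A: The limit $\lam\to0$ at fixed $q$}\par\medskip

Split the bare vertex as $V=V'+V''$, where $V''$ contains only the
component $\{N\}$. Let $Z$ be the solution of $\lam LZ=V'Z$ with
$Z_\emptyset=1$ and with components only for $S\subset\{1,\dots,N-1\}$.
Then $V^Z=Z^{-1}V''Z$. All non-zero components of $V^Z$ contain the label
$N$, so that Lemma 1 gives $E=(Z^{-1}V''Z)_{\cN}$.

Regard $n$ as a family with only an $\emptyset$-component, and put
$\Tr\,F=(2\pi)^{-d}\int d^dk\,F_{\cN}$. A shift of $\bk$ in (\ref{prod})
shows that $\Tr(FH)=\Tr(HF)$ if one factor has compact support. Therefore
\begin{equation}
 \Phi_\lam=\Tr(V''D) \; , \qquad D=ZnZ^{-1} \; , \qquad
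 \lam LD=[V',D] \; .
\end{equation}
In components, $D_\emptyset=n$ and
\begin{equation}\label{rec}
 D_S=\frac{1}{w_S}\sum_{j\in S}\Big[(\nabla_{S\setminus j}V_{\{j\}})\,
 D_{S\setminus j}-V_{\{j\}}\,\nabla_{\{j\}}D_{S\setminus j}\Big] \; .
\end{equation}
We iterate (\ref{rec}) and move the difference quotients off $n$ by shifts
of the integration variable. For fixed $q$, the functions $1/w_S$ and
$V_{\{j\}}$ converge for $\lam\to0$, uniformly with all derivatives. Hence
$\Phi_0$ exists. It is obtained by replacing each $\nabla_A$ with
$\bq_A\cdot\nabla$ and each $w_S$ with $iq_{S0}-\bq_S\cdot\bv$.

For the Fermi gas, $-\bq\cdot\nabla n$ is $\bq\cdot\bk$ times the surface
measure on the unit sphere. Integration by parts gives
\begin{equation}
 \Phi_0=\sum_\pi\int_{|\bk|=1}\frac{d\sigma}{(2\pi)^d}\;
 (\bq_{\pi1}\cdot\bk)\,R_1\,(\bq_{\pi2}\cdot\nabla)\,R_2\cdots
 (\bq_{\pi(N-1)}\cdot\nabla)\,R_{N-1} \; .
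\end{equation}
Here $\pi$ permutes $1,\dots,N-1$, we have set
$R_l=(iq_{A_l0}-\bq_{A_l}\cdot\bk)^{-1}$, and each derivative acts on
everything to its right. For positive frequencies,
\begin{equation}
 R_l=-i\int_0^\infty\!ds_l\;e^{-s_l(q_{A_l0}+i\bq_{A_l}\cdot\bk)} \; .
\end{equation}
Introduce $t_{\pi j}=\sum_{l\geq j}s_l$. The derivative
$\bq_{\pi j}\cdot\nabla$ then produces the factor
\begin{equation}
 -i\,\bq_{\pi j}\cdot\sum_{l\geq j}s_l\,\bq_{A_l}
 =-i\,\bq_{\pi j}\cdot\sum_l\min(t_l,t_{\pi j})\,\bq_l \; .
\end{equation}
The sectors $t_{\pi1}>\dots>t_{\pi(N-1)}>0$ fill the positive orthant up
to a null set. This proves (\ref{time}).

\vskip 1cm\noindent
{\bf Appendix B: The limit $\theta\to0$}\par\medskip

In (\ref{time}) we insert (\ref{scal}), replace $t$ by $t/\theta$, and
write $\bk=(\tau\zeta,\theta u)$ with $\tau=\pm1$,
$u\in\mathbb{R}^{d-1}$ and $\zeta=(1-\theta^2u^2)^{1/2}$. The measure $dt$
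and the factor $Q$ together give $\theta^{-(2N-3)}$. The measure $d\sigma$
and the factor $\bq_*\cdot\bk$ together give $\theta^d$. Up to a non-zero
constant, $\theta^\kappa\Phi_0$ thus equals
\begin{equation}\label{B1}
 \int\!dt\;e^{-\omega\cdot t}\,Q\big(t,(\theta a,b)\big)\sum_{\tau=\pm1}
 \int_{|u|<1/\theta}\frac{du}{\zeta}\;(\tau\zeta a_*+b_*\cdot u)\,
 e^{-i\tau\zeta\,a\cdot t-iu\cdot Y} \; .
\end{equation}

We now integrate against $\psi(b)$. The factor $Q$ is polynomial in $b$
and homogeneous of degree $N-2$ in $t$. The $b$-integral is a Fourier
transform of a smooth function with compact support, evaluated at
$(t_1u,\dots,t_{N-1}u)$. For any $\nu$, the remaining integrand is
therefore bounded by
\begin{equation}\label{B2}
 C_\nu\,\zeta^{-1}\,e^{-c|t|}\,|t|^{N-2}\,(1+|u|)\,(1+|t||u|)^{-\nu} \; ,
\end{equation}
uniformly for small $a$ and for $\omega$ near $\omega^\circ$. We take
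$\nu$ large.

In the region $\theta|u|>1/2$ we have $\int du/\zeta=O(\theta^{1-d})$ and
$|u|\leq1/\theta$, and the $t$-integral is $O(\theta^{2N-3})$. This region
contributes $O(\theta^\kappa)$.

In the region $\theta|u|\leq1/2$ we have $\zeta^{-1}\leq2$. The
$u$-integral of (\ref{B2}) is then at most
$Ce^{-c|t|}|t|^{N-2}(|t|^{1-d}+|t|^{-d})$. This function is integrable
over $t\in(0,\infty)^{N-1}$, because $(N-1)+(N-2)-d=\kappa>0$. By
dominated convergence we may set $\theta=0$, $a=0$ and
$\omega=\omega^\circ$ in the integrand. The identity
\begin{equation}
 \int\!du\;u\,e^{-iu\cdot Y}=i\,(2\pi)^{d-1}\,\nabla\delta^{(d-1)}(Y)
\end{equation}
then gives (\ref{lim}) and (\ref{H}).

\end{document}
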